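\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Rank two attractors in the Hulek--Verrill pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

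\begin{abstract}
Candelas, de la Ossa, Elmi, and van Straten found numerically that three smooth members of the Hulek--Verrill pencil of Calabi--Yau threefolds, at $\varphi=-1/7$ and $\varphi=33\pm8\sqrt{17}$, appear to be attractors of rank two. We prove that they are. At each point the rational Hodge structure of rank four splits. One summand comes from an explicit elliptic curve and is supported on a divisor, as the Hodge conjecture predicts, and the other is modular of weight four. The three points arise as the intersection of the pencil with its image under an involution of a two-parameter family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A Calabi--Yau threefold $X$ is an \emph{attractor of rank two} if the plane $H^{3,0}\oplus H^{0,3}\subset H^3(X,\C)$ is defined over $\Q$. The name comes from the theory of supersymmetric black holes, whose arithmetic was explored by Moore \cite{Moore}. In a family with $h^{2,1}=1$, the condition imposes two holomorphic equations on one parameter. Solutions should therefore be rare, and each should have a geometric cause. The usual cause is an extra symmetry at a special value of the parameter.

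Candelas--de la Ossa--Elmi--van Straten \cite{COES} looked for attractors by computing zeta functions and recording the parameters at which the Frobenius polynomial persistently factors. In a pencil studied by Hulek--Verrill \cite{HV}, they found three such parameters, none with a visible extra symmetry. They checked the splitting of the Hodge structure to high numerical precision and asked for the algebraic cycles behind it.

\subsection{Our context}

In this paper, we prove the splitting at all three points and show that it comes from algebraic cycles. For $n\geq 3$, let $Z_n(t)$ be the hypersurface
\begin{equation}\label{eq:Zn}
f_n(X):=(X_1+\dots+X_n)\Bigl(\frac1{X_1}+\dots+\frac1{X_n}\Bigr)=t
\end{equation}
in the torus of $\PP^{n-1}$. We use three of these pencils. Each has a smooth projective model over the indicated curve $U_n$ over $\Q$.
\begin{equation}\label{table:pencils}
\begin{tabular}{c|c|c|c|c}
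$n$ & Model & Base $U_n$ & Cohomology used & Hodge numbers\\ \hline\hline
\rule{0pt}{2.5ex}$3$ & elliptic curve $E_t$ & $\A^1\smallsetminus\{0,1,9\}$ & $\sE_t=H^1(E_t)$ & $1,1$\\
$4$ & K3 surface $S_t$ & $\A^1\smallsetminus\{0,4,16\}$ & $\sT_t\subset H^2(S_t)$ & $1,1,1$\\
$5$ & threefold $X_t$ & $\A^1\smallsetminus\{0,1,9,25\}$ & $\sV_t\subset H^3(X_t)$ & $1,1,1,1$
\end{tabular}
\end{equation}
Here $\sT$ is the orthogonal complement of the generic N\'eron--Severi group, and $\sV$ is the part fixed by cyclic permutation of the coordinates. The Calabi--Yau threefold of \cite{COES} with parameter $\varphi=1/t$ is a free quotient of a crepant model of $X_t$, and its third cohomology is $\sV_t$.

\subsection{Notation}

The three parameters are listed below, each with a partner $t'$ and the field $K=\Q(t)$.
\begin{equation}\label{table:points}
\begin{tabular}{c|c|c}
$t=1/\varphi$ & $t'$ & $K$\\ \hline\hline
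\rule{0pt}{2.5ex}$-7$ & $-7$ & $\Q$\\
$33\pm8\sqrt{17}$ & $33\mp8\sqrt{17}=1/t$ & $\Q(\sqrt{17})$
\end{tabular}
\end{equation}
The curve $E_t$ is the plane cubic $(x+y+z)(xy+yz+zx)=txyz$.

Cohomology has coefficients in $\Q$ unless a subscript $\ell$ indicates \'etale cohomology with coefficients in $\Q_\ell$. We write $G_K=\Gal(\overline\Q\,|\,K)$, and $L_\Sigma$ denotes an $L$-series without its Euler factors above a finite set $\Sigma$ of primes. For a newform $g$, we write $L_\Sigma(g,K,z)$ for the $L$-series of its Galois representation restricted to $G_K$.

\subsection{Results}

We prove the following.

\begin{mainthm}\label{mainthm}
Let $t,t',K$ be as in \eqref{table:points}.
\begin{enumerate}[\upshape(a)]
\item There is a decomposition of rational Hodge structures
\begin{equation}\label{eq:main}
\sV_t\simeq A_t\oplus H^1(E_{t'})(-1),
\end{equation}
with $A_t$ of type $(3,0)+(0,3)$. In particular, $\varphi=1/t$ is an attractor point of rank two.
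\item The second summand in \eqref{eq:main} is supported on a divisor of $X_t$.
\item For every prime $\ell$, the decomposition \eqref{eq:main} tensored with $\Q_\ell$ is $G_K$-equivariant. There are a classical newform $g$ of weight $4$ and a finite set $\Sigma$ such that
\[ L_\Sigma(\sV_t,z)=L_\Sigma(g,K,z)\,L_\Sigma(E_{t'}/K,z-1). \]
\end{enumerate}
\end{mainthm}

It follows that the factorization of Frobenius polynomials observed in \cite{COES} holds at all but finitely many primes, and that the $L$-series is entire (Corollary \ref{cor:zeta}). The computations in \cite{COES} also predict that $g$ has level $14$ or $34$, and they express the periods of $A_t$ through $L$-values of $g$. We do not prove these two refinements.

\subsection{Contribution and relation to previous work}

The closest earlier result is due to Dummigan \cite{Dummigan}. He treated the Galois representation at $t=-7$ by arithmetic methods and identified its composition factors with newforms of level $14$ and weights $2$ and $4$. Reducibility of a Galois representation is not known to imply a splitting of the Hodge structure. To our knowledge, parts (a) and (b) are new at all three points, and part (c) is new at the two irrational points.

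Hulek--Verrill \cite{HV} found elliptic ruled surfaces in $X_t$, cut out by $X_i+X_j=0$. These exist for every $t$ and contribute nothing to $\sV_t$. They are nevertheless an essential input: our cycles are obtained by moving them with a correspondence. Splittings caused by an involution are studied by B\"onisch--Elmi--Kashani-Poor--Klemm \cite{BEKK} and, for multiparameter Hulek--Verrill threefolds, by Candelas--de la Ossa--Kuusela--McGovern \cite{COKM}. The involution used here does not preserve the pencil, and it does not fix the two irrational points.

The K3 pencil and its Picard--Fuchs equation are due to Verrill \cite{Verrill}; see also Bloch--Kerr--Vanhove \cite{BKV}. The symmetry $s\mapsto64/s$ of that equation is the known Atkin--Lehner involution of its modular parameter. The description of K3-fibred threefolds by the cohomology of a rank three local system follows Doran--Harder--Novoseltsev--Thompson \cite{DHNT}.

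\subsection{Proof strategy and plan of paper}

The threefold $X_t$ is birational to the pullback of the K3 pencil along a double cover of the $s$-line branched at $(1\pm\sqrt t)^2$. We let the two branch points move freely.

In section \ref{sec:PF}, we study the resulting variation $\sH$ of rank six over a surface $P$. The Picard--Fuchs equation of the K3 pencil gives both an involution $\sigma$ of $P$ preserving $\sH$ and a local Torelli theorem.

In section \ref{sec:decomp}, we show that $\sH$ decomposes as $\sV\oplus\sE(-1)$ along the curve $C\subset P$ given by the Hulek--Verrill pencil. It therefore has an elliptic summand along $\sigma(C)$ as well.

In section \ref{sec:proof}, we find that $C$ and $\sigma(C)$ meet transversally at exactly the three points \eqref{table:points}. Local Torelli forces the two elliptic summands to be different there, and so $\sV_t$ splits.

\section{Picard--Fuchs equations}\label{sec:PF}

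In this section, we construct the two-parameter family and establish the two properties of it that we need.

\subsection{Setup}\label{sec:setup}

By a \emph{system} on a smooth variety over $\Q$ we mean a polarizable rational variation of Hodge structure on its complex points, together with a lisse $\Q_\ell$-sheaf for each $\ell$ and comparison isomorphisms. Morphisms respect all of these. Algebraic correspondences defined over $\Q$ induce morphisms of systems.

We use the following known facts about the pencils \eqref{table:pencils}.
\begin{enumerate}[(i)]
\item The family $E_t$ is not isotrivial, so the local system $\sE$ is irreducible. Its total space is a rational surface.
\item The surfaces $Z_4(s)$ are dense open subsets of the fibres of a smooth projective family $\mathcal S\to U_4$ of K3 surfaces, of generic Picard number $19$ \cite{Verrill,BKV}. Thus the second cohomology is $\sT\oplus\sN$, where $\sT$ has rank $3$ and $\sN$ is spanned by divisor classes. Let $\omega$ be the holomorphic $2$-form obtained as the residue of the invariant volume form of the torus divided by $s-f_4$. With $\theta=s\,d/ds$, its Picard--Fuchs operator is
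\begin{equation}\label{eq:D}
D=s^2(\theta+1)^3-2s(2\theta+1)(5\theta^2+5\theta+2)+64\theta^3 .
\end{equation}
\item For $t\in U_5$, the threefold $Z_5(t)$ has a compactification with $30$ nodes whose small resolution is Calabi--Yau \cite{HV}. We take $X_t$ to be the blowup of the nodes; it has the same $H^3$, and $h^{3,0}(X_t)=1$. The system $\sV$ has Hodge numbers $1,1,1,1$ and maximally unipotent monodromy at $t=\infty$ \cite{COES}. Being semisimple, its local system is irreducible.
\end{enumerate}

We call a cohomology class on a smooth complex variety \emph{negligible} if it vanishes on a dense Zariski open subset, that is, if it is supported on a divisor. The class of a nonzero holomorphic form on a smooth projective variety is never negligible \cite{HodgeII}.

\subsection{The K3 pencil}

The leading terms of \eqref{eq:D} are
\[ D=(s-4)(s-16)\theta^3+3s(s-10)\theta^2+\cdots. \]
Its exponents are $0,0,0$ at $s=0$, then $0,\frac12,1$ at $s=4$ and $s=16$, and $1,1,1$ at $s=\infty$. The monodromy of $\sT$ at $0$ and $\infty$ is therefore unipotent with one Jordan block. Since $\sT$ is semisimple, it is absolutely irreducible. At $4$ and $16$ the monodromy is orthogonal with eigenvalues $1,1,-1$, so it is a reflection.

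Let $\iota(s)=64/s$. This is an involution of $U_4$.

\begin{prop}\label{prop:K3}
There is an isomorphism of systems $\psi\colon\iota^*\sT\to\sT$. Over $\C$, it is induced by a relative algebraic correspondence with rational coefficients between $\iota^*\mathcal S$ and $\mathcal S$.
\end{prop}

\begin{proof}
We have
\[ s^{1/2}Ds^{-1/2}=s^2(\theta+\tfrac12)^3-s\theta(20\theta^2+3)+64(\theta-\tfrac12)^3. \]
The substitution $s\mapsto64/s$, $\theta\mapsto-\theta$ multiplies this operator on the left by $-64/s^2$. So $y(s)\mapsto s^{-1}y(64/s)$ preserves the solutions of $D$, and $\iota^*\sT_\C\simeq\sT_\C$. The space of homomorphisms of rational local systems $\iota^*\sT\to\sT$ is then a line, spanned by an isomorphism $\psi$. By the theorem of the fixed part, this line is a Hodge structure of weight $0$. Hence $\psi$ preserves the Hodge filtration.

By irreducibility, $\psi$ multiplies the intersection form by some $c\in\Q^\times$. All fibres of $\sT$ are isometric and have rank $3$, so comparing discriminants shows that $c$ is a square. We rescale so that $\psi$ is an isometry.

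The group $G_\Q$ acts on $\psi\otimes\Q_\ell$ through a character $\epsilon$ with values in $\{\pm1\}$, since $\pm\psi$ are the only isometries on that line. Thus $\iota^*\sT_\ell\simeq\sT_\ell\otimes\epsilon$. The determinant of $\sT_\ell(1)$ is a quadratic character of the arithmetic fundamental group of $U_4$. By the local monodromy, it is the character of $\sqrt{\kappa(s-4)(s-16)}$ for some $\kappa\in\Q^\times$. Since
\[ (64/s-4)(64/s-16)=(8/s)^2(s-4)(s-16), \]
this character is invariant under $\iota$. Taking determinants gives $\epsilon^3=1$, so $\epsilon=1$.

Finally, a rational Hodge isometry between the transcendental lattices of two projective K3 surfaces of Picard number at least $11$ is induced by an algebraic cycle, by Mukai \cite{Mukai}. Apply this at a very general $s$. After composing with the projectors onto $\sT$, which are algebraic, we have a cycle whose class is $\psi_s$. Spread it out over a finite cover of $U_4$, push it forward, and divide by the degree of the cover. Since $\psi$ is monodromy invariant, the resulting cycle has class $\psi$ on every fibre.
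\end{proof}

\subsection{A two-parameter family}\label{sec:two}

For $m=(u,v)\in\A^2$, put $\Delta_m(s)=s^2-us+v$. Let $P\subset\A^2$ be the open set where $\Delta_m$ has two distinct roots, both in $U_4$. For $m\in P$, define
\[ U_m=U_4\smallsetminus\{\Delta_m=0\},\qquad B_m=\{(s,w): s\in U_m,\ w^2=\Delta_m(s)\},\qquad Y_m=\mathcal S\times_{U_4}B_m. \]
Let $\chi_m$ be the rank one local system on $U_m$ defined by the double cover $B_m$. The curve $B_m$ is affine and a K3 surface has no odd cohomology, so the Leray spectral sequence gives
\begin{equation}\label{eq:Leray}
H^3(Y_m)=H^1(U_m,\sT\otimes\chi_m)\oplus H^1(U_m,\sT)\oplus H^1(B_m,\sN).
\end{equation}
We write $\pr$ for the projection onto the first summand. With $j\colon U_m\hookrightarrow\PP^1$, put
\begin{equation}
\sH_m:=H^1(\PP^1,j_*(\sT\otimes\chi_m))=W_3H^1(U_m,\sT\otimes\chi_m).
\end{equation}
The six punctures remain distinct over $P$. So these spaces form a system $\sH$ of weight $3$ on $P$, polarized by the cup product $\langle\ ,\ \rangle$ \cite{Zucker,Saito}.

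The involution $\iota$ acts on pairs of roots, and so on $P$, by
\begin{equation}\label{eq:sigma}
\sigma(u,v)=(64u/v,\ 4096/v).
\end{equation}

\begin{prop}\label{prop:H}
The following statements hold.
\begin{enumerate}[\upshape(a)]
\item The system $\sH$ has rank $6$. For $\alpha\in W_3H^3(Y_m)$, the class $\alpha-\pr(\alpha)$ is negligible.
\item A choice of $\sqrt v$ determines an isomorphism $\Psi\colon\sH_{\sigma(m)}\to\sH_m$, which extends to an isomorphism of variations of Hodge structure near $m$. It takes negligible classes to negligible classes. If $u$ and $\sqrt v$ lie in a number field $K$, it is $G_K$-equivariant.
\item The form $\Omega=\omega\wedge ds/w$ defines a section of $F^3\sH$. At every point of $P$, the classes $\Omega,\nabla_u\Omega,\nabla_v\Omega$ are a basis of $F^2\sH$.
\end{enumerate}
\end{prop}

The calculation behind part (c) is the following lemma.

\begin{lem}\label{lem:exact}
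Let $m\in P(\C)$, and let $Q\in\C[s]$ be nonzero of degree at most $2$. Then the class of $Q\,\omega\,ds/w^3$ in $H^1(U_m,\sT\otimes\chi_m)_\C$ is nonzero.
\end{lem}

\begin{proof}
The connection has regular singularities, so we may compute with algebraic de Rham cohomology \cite{DeligneEq}. As $D$ has no singular point in $U_4$, the sections $\omega,\theta\omega,\theta^2\omega$ are a basis of the bundle attached to $\sT$. Put $G=sQ/w^3$. If the class vanishes, then
\[ G\omega=\theta(h_0\omega+h_1\theta\omega+h_2\theta^2\omega) \]
for some $h_i\in w^{-1}\mathcal O(U_m)$. Write $D=\sum_{i=0}^3c_i\theta^i$ and put $h=h_2/c_3$. Comparing the coefficients of $\theta^2\omega$, $\theta\omega$, and $\omega$ gives
\[ h_1=c_2h-\theta h_2,\qquad h_0=c_1h-\theta h_1,\qquad G=\theta h_0-c_0h. \]
Therefore
\begin{equation}\label{eq:DhG}
G=\theta^3(c_3h)-\theta^2(c_2h)+\theta(c_1h)-c_0h=Dh,
\end{equation}
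where the last equality follows from \eqref{eq:D} and the operator identity $\theta s=s(\theta+1)$. In particular $h\neq0$. We examine the order $e$ of $h$ at each finite puncture.

At a root of $\Delta_m$, we have $e\in\frac12+\Z$, so $Dh$ has order exactly $e-3$. Since $G$ has order at least $-\frac32$, we get $e\geq\frac32$. At $s=0,4,16$, the order $e$ is an integer and no exponent of $D$ is negative. A pole of $h$ would thus give a pole of $Dh$, whereas $G$ is regular.

It follows that $h$ is $w^3$ times a nonzero polynomial. So $h$ grows like $s^k$ at infinity for some $k\geq3$, and then $Dh$ grows like $(k+1)^3s^{k+2}$. But $G$ is bounded at infinity, which contradicts \eqref{eq:DhG}.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:H}}]
For (a), recall that if $\mathsf L$ is an irreducible nontrivial local system on an open subset of $\PP^1$, then $\dim H^1(\PP^1,j_*\mathsf L)$ is the sum of the codimensions of the local invariants minus twice the rank. For $\sT\otimes\chi_m$ this is $2+2+1+1+3+3-6=6$. For $\sT$ it is $2+2+1+1-6=0$, so the second summand of \eqref{eq:Leray} has no part of weight $3$.

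It remains to see that the third summand is negligible. Remove from $Y_m$ a divisor whose components on a general fibre span $\sN$, and shrink $B_m$ so that the complement is a topological fibration. Then $\sN$ maps to zero in the second cohomology of the fibres of the complement. By functoriality of the Leray spectral sequence, $H^1(B_m,\sN)$ restricts to zero there.

For (b), we have $\Delta_{\sigma(m)}(64/s)=4096\,\Delta_m(s)/(vs^2)$. Hence
\[ (s,w)\longmapsto\bigl(64/s,\ 64w/(s\sqrt v)\bigr) \]
is an isomorphism $B_m\to B_{\sigma(m)}$ lying over $\iota$. Together with $\psi$, it defines $\Psi$. The assertions about Hodge structures and the Galois action follow from Proposition \ref{prop:K3}.

By the same proposition, $\Psi$ is the restriction of a linear combination of maps $q_*p^*$. Here $p\colon\Theta\to Y_{\sigma(m)}$ and $q\colon\Theta\to Y_m$ are proper morphisms from a smooth irreducible threefold, obtained by resolving a component of the correspondence. Let $\alpha\in H^3(Y_{\sigma(m)})$ be negligible. If $p$ is dominant, then $p^*\alpha$ is negligible. If not, the same is true because an affine variety of dimension at most $2$ has no third cohomology. Thus $p^*\alpha$ is supported in dimension at most $2$, and so is $q_*p^*\alpha$.

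For (c), the norm $\int_{S_s}\omega\wedge\overline\omega$ is a hermitian form in the solutions of $D$. It is bounded near $4$ and $16$. Up to a power of $\bigl|\log|s|\bigr|$, it is $O(1)$ near $0$ and $O(|s|^{-2})$ near $\infty$. Its quotient by $|\Delta_m(s)|$ is therefore integrable on $\C$. So $\Omega$ is a square integrable holomorphic $3$-form on $Y_m$, and it extends to any smooth compactification. Its class lies in the first summand of \eqref{eq:Leray}, hence in $F^3\sH_m$.

By Griffiths transversality, $F^2\sH_m$ contains the three classes
\[ \Omega=\Delta_m(s)\frac{\omega\wedge ds}{w^3},\qquad \nabla_u\Omega=\frac s2\,\frac{\omega\wedge ds}{w^3},\qquad \nabla_v\Omega=-\frac12\,\frac{\omega\wedge ds}{w^3}. \]
They are independent by Lemma \ref{lem:exact}. Since $\sH$ has weight $3$ and rank $6$, the space $F^2\sH_m$ has dimension $3$, so they are a basis.
\end{proof}

\section{Decomposition along the Hulek--Verrill pencil}\label{sec:decomp}

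In this section, we locate the Hulek--Verrill pencil inside $P$ and split $\sH$ along it.

\subsection{The curve \texorpdfstring{$C$}{C}}

Consider the symmetric polynomial
\begin{equation}
\lambda(s,t)=s^2+t^2+1-2st-2s-2t.
\end{equation}
We have $\lambda(s,t)=\Delta_{\gamma(t)}(s)$, where
\[ \gamma(t)=\bigl(2(1+t),\,(1-t)^2\bigr). \]
The roots in $s$ are $(1\pm\sqrt t)^2$, so $\gamma(t)\in P$ exactly when $t\in U_5$. Thus $\gamma$ identifies $U_5$ with the smooth curve
\begin{equation}\label{eq:C}
C=\{(u,v)\in P:(u-4)^2=4v\}.
\end{equation}

\begin{prop}\label{prop:decomp}
For $t\in U_5(\C)$, the threefolds $X_t$ and $Y_{\gamma(t)}$ share a dense open subset. There is an isomorphism of systems on $U_5$
\[ (\rho,c)\colon\sV\oplus\sE(-1)\xrightarrow{\ \sim\ }\gamma^*\sH \]
with the following properties at every $t$.
\begin{enumerate}[\upshape(a)]
\item For $\alpha\in\sV_t$, the classes $\alpha$ and $\rho(\alpha)$ agree on a dense open subset.
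\item Every class in the image of $c$ is negligible.
\end{enumerate}
\end{prop}

\subsection{Construction of the two summands}

The proof has four steps. We first relate consecutive pencils in \eqref{table:pencils}, then construct $\rho$ and $c$, and finally compare ranks.

\subsubsection*{Step 1: Relating consecutive pencils}

\begin{lem}\label{lem:bir}
Let $t\neq0$. The open subset of $Z_{n+1}(t)$ where $f_n(X_1,\dots,X_n)\neq0$ is isomorphic to
\[ \{(X,s,w): s\neq0,\ X\in Z_n(s),\ w^2=\lambda(s,t)\}. \]
The isomorphism is defined over $\Q[t,t^{-1}]$.
\end{lem}

\begin{proof}
Scale a point of $Z_{n+1}(t)$ so that the sum of its coordinates is $-1$, and put $x=X_{n+1}$. Then
\[ X_1+\dots+X_n=-(1+x),\qquad X_1^{-1}+\dots+X_n^{-1}=-(t+x^{-1}). \]
So $s=f_n(X_1,\dots,X_n)$ equals $(1+x)(t+x^{-1})$, which says that $tx^2+(1+t-s)x+1=0$. With $w=2tx+1+t-s$, this equation becomes $w^2=\lambda(s,t)$.

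Conversely, $(s,w)$ determines $x$, and $x\neq0,-1$ because $s\neq0$. A point of $Z_n(s)$ has a unique scaling with coordinate sum $-(1+x)$. Appending $x$ gives a point of $Z_{n+1}(t)$.
\end{proof}

\subsubsection*{Step 2: The summand of rank four}

By Lemma \ref{lem:bir} with $n=4$, the families $X_t$ and $Y_{\gamma(t)}$ share an open subset which is dense in every fibre.

\begin{lem}\label{lem:rho}
There is an injective morphism of systems $\rho\colon\sV\to\gamma^*\sH$ satisfying Proposition \textup{\ref{prop:decomp}(a)}.
\end{lem}

\begin{proof}
Take the closure of the common open subset in the fibre product of the two families over $U_5$. Since $X_t$ is projective, the class of this cycle induces maps $H^3(X_t)\to W_3H^3(Y_{\gamma(t)})$. Over the common open subset of $Y_{\gamma(t)}$, the cycle is the graph of the inclusion into $X_t$. So these maps commute with restriction to that subset.

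Let $\rho$ be their restriction to $\sV$, followed by $\pr$. Property (a) follows from Proposition \ref{prop:H}(a). The holomorphic $3$-form on $X_t$ lies in $\sV_{t,\C}$ and is not negligible, so $\rho\neq0$. As $\sV$ is irreducible, $\rho$ is injective.
\end{proof}

\subsubsection*{Step 3: The elliptic summand}

We now use Lemma \ref{lem:bir} with $n=3$ and with the roles of $s$ and $t$ exchanged. The point is that $\lambda$ is symmetric, so the same double cover occurs a second time.

\begin{lem}\label{lem:c}
There is an injective morphism of systems $c\colon\sE(-1)\to\gamma^*\sH$ satisfying Proposition \textup{\ref{prop:decomp}(b)}.
\end{lem}

\begin{proof}
Let $M=\{(s,t)\in U_4\times U_5:\lambda(s,t)\neq0\}$. Let $B\to M$ be the double cover $w^2=\lambda(s,t)$, with rank one local system $\chi$. Write $\mathcal E_B$ and $\mathcal S_B$ for the families over $B$ with fibres $E_t$ and $S_s$. Lemma \ref{lem:bir} gives a rational map
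\[ \mathcal E_B\dashrightarrow\mathcal S_B \]
over $B$. For fixed $s$, it induces a birational map to $S_s$ from the elliptic surface lying over the curve $B^s=\{(t,w):(s,t,w)\in B\}$.

Let $\Gamma\subset\mathcal E_B\times_B\mathcal S_B$ be the closure of its graph, a cycle of codimension $2$. The part of its class that is odd under inversion on $\mathcal E_B$ lies in
\[ H^3(\mathcal S_B,\sE)(2)=H^1\bigl(B,\sE\otimes(\sT\oplus\sN)\bigr)(2). \]
The equality holds because $B$ is an affine surface. Project to $\sT$ and to the part that is odd under $w\mapsto-w$. We obtain a class
\[ \xi\in H^1(M,\sE\otimes\sT\otimes\chi)(2). \]

First restrict $\xi$ to a line on which $t$ is constant. Since $\sE^\vee=\sE(1)$, we get a map
\[ c_t\colon\sE_t(-1)\to H^1(U_{\gamma(t)},\sT\otimes\chi_{\gamma(t)}). \]
It is the map induced by the two-dimensional cycle $\Gamma_t$ on $E_t\times Y_{\gamma(t)}$, followed by $\pr$. Its image has weight $3$, so the maps $c_t$ define a morphism of systems $c\colon\sE(-1)\to\gamma^*\sH$. The classes produced by $\Gamma_t$ are supported on its projection to $Y_{\gamma(t)}$, so they are negligible. They remain so after applying $\pr$, by Proposition \ref{prop:H}(a).

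Next restrict $\xi$ to a general line on which $s$ is constant. Since $\sT^\vee=\sT(2)$, we get a map from $\sT_s$ to the odd part of $H^1(B^s,\sE)$, induced by pullback along the birational map above. The pullback of $\omega$ is nonzero in the cohomology of the elliptic surface over $B^s$, because $\omega$ is not negligible. It has type $(2,0)$, so it lies in $W_2H^1(B^s,\sE)_\C$. Its even part is a class of type $(2,0)$ in $H^1(\PP^1,j_*\sE)_\C$, and this vanishes because the total space of the pencil $E_t$ is rational. So its odd part is nonzero, and $\xi\neq0$.

The projection $M\to U_5$ is a topological fibration, and $\sE\otimes\sT\otimes\chi$ has no nonzero sections on its fibres. By the Leray spectral sequence, a class in $H^1(M,\sE\otimes\sT\otimes\chi)$ which vanishes on every fibre is zero. Hence $c\neq0$. As $\sE$ is irreducible, $c$ is injective.
\end{proof}

\subsubsection*{Step 4: Comparing ranks}

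\begin{proof}[Proof of Proposition \textup{\ref{prop:decomp}}]
By Lemmas \ref{lem:rho} and \ref{lem:c}, the images of $\rho$ and $c$ are irreducible local subsystems of $\gamma^*\sH$ of ranks $4$ and $2$. They therefore intersect trivially. They span, since $\sH$ has rank $6$.
\end{proof}

\section{Proof of the main theorem and applications}\label{sec:proof}

In this section, we intersect $C$ with $\sigma(C)$, compare the two elliptic summands at the intersection points, and draw the arithmetic consequences.

\subsection{The three points}

\begin{lem}\label{lem:points}
The curves $C$ and $\sigma(C)$ meet exactly at the points $\gamma(t)$ with $t$ as in \eqref{table:points}. The intersections are transversal, and $\sigma(\gamma(t))=\gamma(t')$.
\end{lem}

\begin{proof}
By \eqref{eq:sigma} and \eqref{eq:C}, the curve $\sigma(C)$ has equation $(16u-v)^2-1024v=0$. At $(u,v)=\gamma(t)$, the left side equals
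\begin{equation}\label{eq:quartic}
(t-9)(t+7)(t^2-66t+1).
\end{equation}
The root $t=9$ is not in $U_5$. The other three roots are those in \eqref{table:points}. They are simple, which gives transversality.

The point $\gamma(-7)=(-12,64)$ is fixed by $\sigma$. If $t^2-66t+1=0$, then $(1-t)^2=64t$, so
\[ \sigma(\gamma(t))=\bigl(2(1+t)/t,\ 64/t\bigr)=\gamma(1/t). \qedhere \]
\end{proof}

\subsection{The Hodge structure}

Fix $t,t',K$ as in \eqref{table:points}, and put $m=\gamma(t)$. Define $\Psi\colon\sH_{\gamma(t')}\to\sH_m$ using the square root $\sqrt v=1-t\in K$. We then have two Hodge substructures of $\sH_m$ of type $(2,1)+(1,2)$:
\[ W=c(\sE_t(-1)),\qquad W'=\Psi\bigl(c(\sE_{t'}(-1))\bigr). \]

\begin{prop}\label{prop:distinct}
We have $W\cap W'=0$.
\end{prop}

\begin{proof}
Let $e\in W\cap W'$, and extend it to a flat section of $\sH$ on a small neighbourhood of $m$. Consider the holomorphic function $\pi=\langle e,\Omega\rangle$.

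Along $C$, the section $e$ stays in the image of $c$. It therefore has no component of type $(0,3)$, and $\pi$ vanishes on $C$. By Proposition \ref{prop:H}(b), the same argument applied to $W'$ shows that $\pi$ vanishes on $\sigma(C)$. The two curves cross transversally at $m$, so $\pi$ and $d\pi$ both vanish there:
\[ \langle e,\Omega\rangle=\langle e,\nabla_u\Omega\rangle=\langle e,\nabla_v\Omega\rangle=0\quad\text{at $m$.} \]
By Proposition \ref{prop:H}(c), the class $e$ is orthogonal to $F^2\sH_m$. This subspace is its own orthogonal complement, so $e\in F^2\sH_m$. Since $e$ is rational, it lies in $F^2\cap\overline{F^2}=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \textup{\ref{mainthm}(a)} and \textup{(b)}]
By Proposition \ref{prop:decomp}, we have $\sH_m=\rho(\sV_t)\oplus W$. By Proposition \ref{prop:distinct}, the projection $\sH_m\to\sV_t$ with kernel $W$ is injective on $W'$. We obtain an injective morphism of Hodge structures
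\begin{equation}\label{eq:beta}
\beta\colon H^1(E_{t'})(-1)\xrightarrow{\ \Psi c\ }W'\longrightarrow\sV_t .
\end{equation}
Let $A_t$ be the orthogonal complement of its image for the cup product, which polarizes $\sV_t$. As $\sV_t$ has Hodge numbers $1,1,1,1$, the type of $A_t$ is $(3,0)+(0,3)$. This proves (a).

All classes in $W$ and $W'$ are negligible, by Propositions \ref{prop:decomp}(b) and \ref{prop:H}(b). If $\alpha$ lies in the image of $\beta$, then $\rho(\alpha)\in W+W'$ is negligible. So $\alpha$ is negligible by Proposition \ref{prop:decomp}(a). Applying this to a basis of the image proves (b).
\end{proof}

\subsection{From Galois representations to \texorpdfstring{$L$}{L}-series}

We use the following case of the Fontaine--Mazur conjecture, completed by Pan \cite{Pan} after work of Skinner--Wiles, Kisin, Emerton, and others. Let $\ell\geq5$, and let $r\colon G_\Q\to\GL_2(\overline\Q_\ell)$ be continuous, irreducible, odd, unramified almost everywhere, and de Rham at $\ell$ with distinct Hodge--Tate weights. Then, up to a Tate twist, $r$ is the representation attached to a newform.

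\begin{proof}[Proof of Main Theorem \textup{\ref{mainthm}(c)}]
The maps $\rho$, $c$, and $\Psi$ are $G_K$-equivariant after tensoring with $\Q_\ell$. Hence so is $\beta$, and $A_{t,\ell}$ is stable under $G_K$. This is the first assertion.

Fix $\ell\geq5$. The representation $A_{t,\ell}$ is a summand of $H^3(X_t)_\ell$. So it is unramified almost everywhere, de Rham above $\ell$, and pure of weight $3$. The cup product shows that its determinant is $\Q_\ell(-3)$. Its Hodge--Tate weights are $0$ and $3$, because $H^1(E_{t'})_\ell(-1)$ accounts for the weights $1$ and $2$ of $\sV_{t,\ell}$.

The field $K$ is totally real. A de Rham character of $G_K$ is therefore a power of the cyclotomic character times a character of finite order, and it has even weight. Hence $A_{t,\ell}$ is absolutely irreducible.

Suppose that $K=\Q(\sqrt{17})$. The isomorphism $\Psi$ gives
\[ A_{t',\ell}\oplus\sE_{t,\ell}(-1)\oplus\sE_{t',\ell}(-1)\ \simeq\ A_{t,\ell}\oplus\sE_{t',\ell}(-1)\oplus\sE_{t,\ell}(-1). \]
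Comparing composition factors, we get $A_{t',\ell}\simeq A_{t,\ell}$. On the other hand, $t'$ is the conjugate of $t$, and $\sV$ and $\sE$ are defined over $\Q$. So $A_{t',\ell}$ is the conjugate of $A_{t,\ell}$ under $\Gal(K\,|\,\Q)$. An absolutely irreducible representation of a subgroup of index $2$ which is isomorphic to its conjugate extends, over $\overline\Q_\ell$, to the whole group.

For both fields $K$, then, $A_{t,\ell}\otimes\overline\Q_\ell$ is the restriction of a representation $r$ of $G_\Q$. It is irreducible, unramified almost everywhere, and de Rham with Hodge--Tate weights $0$ and $3$. It is odd because complex conjugation lies in $G_K$. By the theorem above, $r$ is attached to a newform $g$, necessarily of weight $4$. The factorization of the $L$-series follows from \eqref{eq:main}.
\end{proof}

\subsection{Applications to zeta functions}

We finish with the factorization that first singled out the three points.

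\begin{cor}\label{cor:zeta}
Let $t,t',K$ be as in \eqref{table:points}. For all but finitely many primes $\mathfrak p$ of $K$, we have
\[ \det(1-\Frob_{\mathfrak p}T\,|\,\sV_{t,\ell})=(1-qa_{\mathfrak p}T+q^3T^2)(1-b_{\mathfrak p}T+q^3T^2). \]
Here $q$ is the norm of $\mathfrak p$, the integer $a_{\mathfrak p}$ is $q+1-\#E_{t'}(\mathbb F_q)$, and $b_{\mathfrak p}$ is the trace of $\Frob_{\mathfrak p}$ in the representation attached to $g$. Moreover, $L_\Sigma(\sV_t,z)$ extends to an entire function.
\end{cor}

\begin{proof}
The first statement follows from Main Theorem \ref{mainthm}(c), since both summands have determinant $\Q_\ell(-3)$. For the second, $L_\Sigma(g,K,z)$ is either the $L$-series of $g$ or its product with that of a quadratic twist of $g$, so it is entire. The $L$-series of $E_{t'}$ is entire because elliptic curves over $\Q$ and over real quadratic fields are modular \cite{BCDT,FLS}.
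\end{proof}

\begin{exm}
The curve $E_t$ has Weierstrass model $y^2+(t-3)xy+(t-1)y=x^3$. For $t=-7$, this rescales to $y^2-5xy-y=x^3$, with discriminant $98$ and $c_4=505$. So $E_{-7}$ has conductor $14$, in agreement with the weight $2$ newform found in \cite{COES}.
\end{exm}

\end{document}
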